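\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}

\title{Long time existence and breakdown of conical K\"ahler-Ricci flows with cone angle larger than $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conical K\"ahler-Ricci flow with cone angle $2\pi\beta$ along a smooth divisor is known to keep its cone structure for all time when $\beta\le1$. We extend this, in every dimension, to angles slightly larger than $2\pi$: on any given finite time interval in general, and for all time when the manifold is K\"ahler-Einstein and, in the Fano case, has no holomorphic vector fields. We also prove that the extension is false for every $\beta>3/2$. For such angles the cone structure can be lost in finite time on every pair of dimension at least two, and on some pairs it is lost whatever the initial metric.
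\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact K\"ahler manifold of dimension $n\ge2$, and let $D=\{S=0\}$ be a smooth ample divisor with $c_1(M)=\lambda_0c_1(D)$. Fix a Hermitian metric on the line bundle of $D$ whose curvature $\omega_0$ is K\"ahler, scaled so that $|S|\le\frac12$. Choose $h$ with $Ric(\omega_0)+\ddb h=\lambda_0\omega_0$. For $\beta>0$ put
\[a=\beta-1,\qquad \lambda=\lambda_0+a.\]
The conical K\"ahler-Ricci flow is
\[\partial_t\omega=\lambda\omega-Ric(\omega)+2\pi(1-\beta)[D],\]
or, in terms of $\omega_\phi=\omega_0+\ddb\phi$,
\begin{equation}\label{flow}
\dot\phi=\log\frac{\omega_\phi^n}{\omega_0^n}+\lambda\phi+h-a\log|S|^2 .
\end{equation}
A \emph{solution} is a continuous function on $M\times[0,\infty)$ with $\omega_0$-plurisubharmonic (psh) time slices which, away from $D$ and for $t>0$, is smooth and satisfies $\omega_\phi>0$ and \eqref{flow}.

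For $\lambda_0=1$ and $\beta\le1$, Yuanqi Wang \cite{W} proved that the flow from a conical metric exists for all time, stays quasi-isometric to the model cone metric, and is a limit of smooth twisted flows. Short time existence is due to Chen-Wang \cite{CW1}, who later obtained long time H\"older regularity of the metric \cite{CW2}; see also Liu-Zhang \cite{LZ}. The theory has since been extended to normal crossing divisors \cite{Shen,GS} and to initial currents with zero Lelong numbers \cite{LZZ}. All these works assume $\beta\le1$, as do the elliptic results of \cite{Don,JMR,GP}. On Riemann surfaces larger angles are allowed in \cite{Yin}.

In this paper we ask whether Wang's theorem holds when $\beta>1$. A solution of \eqref{flow} is then easy to construct, and the question is whether it has a cone singularity. The Ricci current is no longer bounded below, and there is no fixed model metric. Indeed, for $\gamma\ge1$ and $(z,w)\in\C\times\C^{n-1}$ let
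\[U_\gamma=\gamma^{-2}|z|^{2\gamma}+|w|^2,\qquad \omega_\gamma=\ddb U_\gamma,\qquad B_r=\{|z|^\gamma<r,\ |w|<r\}.\]
If $\gamma>1$, even the substitution $w_1\mapsto w_1+z$ changes the quasi-isometry class of $\omega_\gamma$. The definitions below allow for this.

\begin{Def}\label{weak}
Let $\phi$ be continuous and $\omega_0$-psh on $M$, and $C^2$ with $\omega=\omega_\phi>0$ on $M\setminus D$. We call $\omega$ a \emph{weak cone metric} with constant $\Lambda$ if on $M\setminus D$
\begin{equation}\label{wc}
\omega\le\Lambda\omega_0,\qquad \Lambda^{-1}\le\frac{\omega^n}{|S|^{2a}\omega_0^n}\le\Lambda,\qquad
|S|^a|\nabla S|_\omega\ge\Lambda^{-1}\ \text{ where } |S|\le\Lambda^{-1}.
\end{equation}
\end{Def}

The first two conditions give $\omega\ge c|S|^{2a}\omega_0$. Given them, the third says that $|f|^a|df|_\omega$ is bounded below near $D$, for any local defining function $f$. Completing the square, we see that \eqref{wc} means that near $D=\{z=0\}$ the metric is quasi-isometric to
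\[|z|^{2\beta-2}|dz|^2+|dw-\mu\,dz|^2\]
for a bounded vector-valued function $\mu$. For $\beta\le1$ this last description does not depend on $\mu$, and it is the quasi-isometry condition of \cite{W}. The next definition is a pointwise form of Donaldson's H\"older condition \cite{Don}.

\begin{Def}\label{strong}
A weak cone metric with constant $\Lambda$ is an \emph{$(\alpha,\beta)$-metric} with constant $\Lambda$, where $\alpha>0$, if the following holds with $\gamma=\beta$. Every $x\in M$ with $|S(x)|\le\Lambda^{-1}$ can be written $x=F(z_0,w_0)$, where $|w_0|\le|z_0|^\beta$ and $F:B_1\to M$ is a holomorphic embedding such that
\begin{enumerate}
\item[(i)] $F^*\omega_0$ and $|S\circ F|$ agree with the Euclidean metric and with $|z|$ up to factors in $[\Lambda^{-1},\Lambda]$;
\item[(ii)] $F^*\omega=c\,\ddb u$ with $c\in[\Lambda^{-1},\Lambda]$, and $|u-U_\beta|\le\Lambda r^{2+\alpha}$ on $B_r$ for $r\le1$;
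\item[(iii)] $|\ddb u-\omega_\beta|_{\omega_\beta}\le\Lambda|z|^{\alpha\beta}$ where $|w|\le2|z|^\beta$ and $z\ne0$.
\end{enumerate}
A solution is \emph{conical} on a time interval $I\ni0$ if its slices are weak cone metrics with a common constant, and there is $\alpha_0>0$ such that for each $\tau>0$ the slices with $t\in I$, $t\ge\tau$ are $(\alpha_0,\beta)$-metrics with a common constant.
\end{Def}

Such metrics exist in abundance (Lemma \ref{init}). Each of them starts a unique solution (Proposition \ref{exist}), which is conical for a short time (Proposition \ref{short}). Our two main theorems concern what happens afterwards.

\begin{thm}\label{long}
Given $\alpha$, $\Lambda$ and $T<\infty$, there is $\beta_0>1$ with the following property. If $1<\beta<\beta_0$, the flow from any $(\alpha,\beta)$-metric with constant $\Lambda$ is conical on $[0,T]$.

Suppose moreover that $c_1(M)\le0$, or that $M$ is a K\"ahler-Einstein Fano manifold without nonzero holomorphic vector fields. Then $\beta_0$ can be chosen independent of $T$, and the flow is conical on $[0,\infty)$.
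\end{thm}

\begin{thm}\label{fail}
Let $\beta>3/2$ and $n\ge2$.
\begin{enumerate}
\item For every pair $(M,D)$ as above and every sufficiently small $t_1>0$, there is a $(1/\beta,\beta)$-metric whose flow is not a weak cone metric at time $t_1$. The same is true of all initial potentials in a $C^0$-neighborhood of its potential.
\item There is a smooth hypersurface $M\subset\mathbb P^{n+1}$ with a smooth quadric section $D$ such that every solution of \eqref{flow} fails to be a weak cone metric at all sufficiently large times.
\end{enumerate}
In both cases there are holomorphic coordinates, centered at a point of $D$, in which the dilations of the metric converge smoothly away from $\{z=0\}$ to a multiple of $\omega_{2\beta-1}$. The tangent cone there has angle $2\pi(2\beta-1)$ in place of $2\pi\beta$.
\end{thm}

\begin{rmk}
The threshold has a simple origin. Write $D=\{z^2=w_1\}$. Under the dilations of $\omega_\gamma$, with $\gamma=2\beta-1$, the term $w_1$ is negligible against $z^2$ exactly when $\gamma>2$. Then $D$ looks like a double hyperplane at small scales, and we show that this configuration is stable. For $\beta=2$ the pull-back of the flat metric by the Whitney cusp $(z,w)\mapsto(z^3+zw,w)$ is an example.
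\end{rmk}

\begin{rmk}
The two theorems do not cover all angles. The number $\beta_0$ comes from a compactness argument and depends on the data. We expect that the flow stays conical for all time whenever $1<\beta<3/2$, but we do not prove this. On a general Fano manifold Theorem \ref{long} gives arbitrarily long, but finite, time intervals.
\end{rmk}

For angles close to $2\pi$ the flow also creates a cone structure from rough data.

\begin{thm}\label{rough}
Given $L$ and $\tau>0$, there are $\beta_0>1$ and $\Lambda$ such that, if $1<\beta<\beta_0$, every solution with $\osc\phi(0)\le L$ is a $(1/3,\beta)$-metric with constant $\Lambda$ at time $\tau$.
\end{thm}

Section \ref{sec-flow} is standard. It follows Yau \cite{Yau}, Song-Tian \cite{ST} and \cite{W}, and uses Jeffres' barrier trick \cite{Jeffres}. The main tool is Theorem \ref{eps}, which treats the regular cone and the double hyperplane together. It is an improvement of flatness in the manner of Savin \cite{Savin}, and away from $D$ it relies on Yu Wang's parabolic version \cite{YuW} of Savin's theorem. The idea of absorbing harmonic functions of at most quadratic growth into holomorphic coordinate changes, after excluding concentration on the singular set, is taken from Chiu-Sz\'ekelyhidi \cite{CS}.

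\section{Construction of the initial metrics}

From now on $\beta\ge1$. The letter $C$ denotes constants that may change from line to line, and $A\asymp B$ means $C^{-1}B\le A\le CB$. We give $z$ weight $1/\gamma$, $w$ weight $1$ and $t$ weight $2$, and we put
\[\rho_r(z,w)=(r^{1/\gamma}z,rw),\qquad Q_r=B_r\times(-r^2,0].\]
In a chart satisfying (i) and (iii) of Definition \ref{strong}, the inequalities \eqref{wc} hold at the point $x$ once $|z_0|$ is small. We use this repeatedly.

\begin{lem}\label{init}
Let $\omega_\varphi$ be a smooth K\"ahler metric.
\begin{enumerate}
\item There is a smooth function $G>0$ such that, for all $\beta>1$ close to $1$,
\[\varphi_\beta=\varphi+G(|S|^{2\beta}-|S|^2)\]
is the potential of a $(1/\beta,\beta)$-metric whose constant is independent of $\beta$.
\item For every $\beta>1$, $\varphi$ is a uniform limit of potentials of $(1/\beta,\beta)$-metrics.
\end{enumerate}
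\end{lem}

\begin{proof}
Step 1. We find $G>0$ such that, for $\Phi=\varphi-G|S|^2$, the form $\omega_\Phi^n$ vanishes to infinite order along $D$. Use coordinates with $D=\{z=0\}$ and let $H$ be the $w\bar w$ block of $\omega_\Phi$. Suppose $\omega_\Phi^n$ vanishes to order $m\ge0$. Add to $\Phi$ a multiple $\psi$ of $|S|^2$ that vanishes to order $m+2$. Then $H|_D$ is unchanged, and the determinant changes by $\psi_{z\bar z}\det H+O(|z|^{m+1})$.

The operator $\partial_z\partial_{\bar z}$ sends $z^{j+1}\bar z^{l+1}$ to a positive multiple of $z^j\bar z^l$. So exactly one leading term of $\psi$ raises the order of vanishing, and by uniqueness it is globally defined along $D$. Start from $\Phi=\varphi$ and $m=0$, and apply Borel's lemma. The first correction gives $G|_D>0$, and we can modify $G$ away from $D$ to make it positive.

Step 2. We construct a chart at $x\in D$. Fix an integer $N>4\beta$ and a local potential $u$ of $\omega_\Phi$. Remove the pluriharmonic terms of order at most $N$ from its Taylor series at $x$. Take the holomorphic Taylor polynomial of $u_{\bar w}$ of degree $N$ as the new coordinate $w$, normalized linearly so that $H(x)=I$. Put $A(z)=u(z,0)$ and $E(z)=u_{\bar w}(z,0)$. Then
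\[u=|w|^2+A(z)+2\re(\bar w\cdot E(z))+O\big(|w|^2(|z|+|w|)\big),\]
and the Taylor terms of $A$ and $E$ of degree less than $N$ are divisible by $|z|^2$.

The function $u_{z\bar z}-u_{z\bar w}H^{-1}u_{w\bar z}$ and its $\bar w$-derivatives vanish to infinite order on $z=0$. Restricting to $w=0$, we get
\[A_{z\bar z}=O(|E_z|^2+|z|^N),\qquad E_{z\bar z}=O(|E_z|+|z|^N).\]
If $E$ vanished to exact order $m<N$, then $E_{z\bar z}$ would vanish to exact order $m-2$, which the second relation forbids. Hence $E=O(|z|^N)$, and then $A=O(|z|^N)$.

The local potential of $\omega_{\varphi_\beta}$ is $u+b|z|^{2\beta}$ with $b$ smooth and positive. Rescale $z$ so that $b(0)=\beta^{-2}$. Every term of $u+b|z|^{2\beta}-U_\beta$ then has weighted order at least $2+1/\beta$. After a fixed dilation this gives (i)--(iii) with $\alpha=1/\beta$. The charts can be chosen to depend smoothly on $x$, locally on $D$. By the inverse function theorem the discs $\{w=0\}$ fill a neighborhood of $D$. On a smaller neighborhood $V$, the form $\omega_{\varphi_\beta}$ is therefore positive off $D$ and satisfies \eqref{wc}.

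Step 3. Step 2 is uniform for $\beta\in[1,5/4]$, and outside $V$ we have $\varphi_\beta\to\varphi$ smoothly as $\beta\to1$. This proves the first statement. For the second, note that $\varphi_\beta\le\varphi$, with equality exactly on $D$. For small $\epsilon$, a regularized maximum of $\varphi_\beta+\epsilon$ and $\varphi$ equals the first function near $D$ and the second outside a compact subset of $V$. It is the required approximation.
\end{proof}

\section{Construction of the approximation flows}\label{sec-flow}

In this section $S$ may be any nonzero holomorphic section with $|S|\le\frac12$, and $D$ is its zero set. Constants are uniform when $a\ge0$ stays bounded and $S$ stays in a compact set of such sections.

Consider functions that are continuous on $M\times[0,T]$, and $C^2$ in space and $C^1$ in time off $D$ for $t>0$. A \emph{subsolution} satisfies $\omega_\phi>0$ and \eqref{flow} with $\le$ off $D$. A \emph{supersolution} satisfies \eqref{flow} with $\ge$ at the points off $D$ where $\omega_\phi>0$.

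\begin{lem}\label{comp}
If $\phi$ is a subsolution and $\psi$ is a supersolution, then
\[\phi-\psi\le e^{\lambda t}\sup_M(\phi-\psi)(\cdot,0).\]
\end{lem}

\begin{proof}
Let $\chi=\eta e^{\lambda t}\log|S|^2-Ae^{(|\lambda|+1)t}$. For $\eta>0$ small and $A$ large, $\omega_\chi\ge\omega_0/2$ off $D$, and $\chi$ satisfies the subsolution inequality strictly. By concavity of $\log\det$, so does $(1-\epsilon)\phi+\epsilon\chi$. This function tends to $-\infty$ along $D$, so $e^{-\lambda t}((1-\epsilon)\phi+\epsilon\chi-\psi)$ has its maximum at $t=0$. Let $\epsilon\to0$.
\end{proof}

The approximation flows are
\begin{equation}\label{approx}
\dot\phi_\epsilon=\log\frac{\omega_{\phi_\epsilon}^n}{\omega_0^n}+\lambda\phi_\epsilon+h-a\log(|S|^2+\epsilon),\qquad 0<\epsilon\le\tfrac12 .
\end{equation}
From smooth K\"ahler potentials they exist for all time \cite{Cao}. Every continuous $\omega_0$-psh function is a uniform limit of such potentials \cite{BK}.

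\begin{prop}\label{exist}
Let $\phi_0$ be continuous and $\omega_0$-psh. There is a unique solution $\phi$ with $\phi(0)=\phi_0$, and it has the following properties.
\begin{enumerate}
\item If $\phi_\epsilon(0)\to\phi_0$ uniformly, then $\phi_\epsilon\to\phi$ uniformly on $M\times[0,T]$, and smoothly on compact subsets of $(M\setminus D)\times(0,\infty)$. The solution depends continuously on $(a,S,\phi_0)$ in the uniform norm on $M\times[0,T]$. If $a=0$, it is smooth on $M$ for $t>0$.
\item For $0<t\le T$, with $C$ depending on $T$ and $\sup|\phi_0|$,
\[|\phi|\le C,\qquad \dot\phi\ge n\log t-C,\qquad \omega_\phi\le e^{C/t}\omega_0 .\]
\item If $\phi_*\in C^2(M)$ is $\omega_0$-psh, then for small $t$
\[|\phi(t)-\phi_*|\le C\sup|\phi_0-\phi_*|+C_*t|\log t|,\]
where $C_*$ depends only on bounds for $|\phi_*|$ and $\omega_{\phi_*}$.
\item If $\phi_0$ satisfies the first two conditions in \eqref{wc}, then so does $\phi(t)$ for $t\le T$, with a constant depending only on $\Lambda$ and $T$.
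\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{comp}. We first prove 2 and 3 for \eqref{approx}, and drop the index $\epsilon$.

Step 1. For item 3 we may assume $\phi_0=\phi_*$, by the maximum principle. On $[0,\tau]$, with $\tau$ small, the functions
\[(1-\tau)\phi_*-Ct|\log\tau|\qquad\text{and}\qquad \phi_*+t(C-2a\log|S|^2)\]
are a subsolution and a supersolution of \eqref{approx}. The first gives the lower bound. For the upper bound, apply the sub-mean value inequality to $\phi(\tau)$ on a coordinate ball of radius $\tau$. The function $\phi_*$ is Lipschitz, and the mean of $-\log|S|^2$ on this ball is at most $C|\log\tau|$. This proves 3. Taking $\phi_*=0$ on successive time intervals gives $|\phi|\le C$.

Step 2. Let $\Box=\partial_t-\Delta_{\omega_\phi}$. Then $\Box(e^{-\lambda t}\dot\phi)=0$, so
\[\Box\big(e^{-\lambda t}\dot\phi+\phi-n\log t\big)=\dot\phi-n+\tr_{\omega_\phi}\omega_0-n/t .\]
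Since $a\ge0$, the equation gives $\tr_{\omega_\phi}\omega_0\ge ce^{-\dot\phi/n}$. At a minimum of the function in brackets we obtain $\dot\phi\ge n\log t-C$. Hence this bound holds everywhere.

Step 3. We have
\[\partial_t\omega_\phi=\lambda\omega_\phi-Ric(\omega_\phi)-a\big(\omega_0+\ddb\log(|S|^2+\epsilon)\big),\]
and the last bracket is nonnegative. The Aubin-Yau inequality gives
\[\Box\log\tr_{\omega_0}\omega_\phi\le C\tr_{\omega_\phi}\omega_0+C.\]
Let $\mu_i$ be the eigenvalues of $\omega_\phi$ with respect to $\omega_0$, so that $\dot\phi\ge\sum\log\mu_i-C$. At a maximum of $t\log\tr_{\omega_0}\omega_\phi-A\phi$ with $t>0$ and $A$ large,
\[\sum_i(\mu_i^{-1}+A\log\mu_i)-\log\sum_i\mu_i\le C.\]
This bounds all $\mu_i$ there and completes the proof of 2. Without the factor $t$, the same argument gives $\omega_\phi\le C\omega_0$ on $[0,T]$ whenever this holds at $t=0$.

Step 4. For $t\ge\tau$ the $\phi_\epsilon$ are equicontinuous in space by 2, and in time by 3 applied from a later starting time. Equicontinuity at $t=0$ follows from 3 by approximating $\phi_0$. Off $D$, and on all of $M$ if $a=0$, the equation is uniformly parabolic for $t\ge\tau$. The Evans-Krylov estimate \cite{Chu} and Schauder theory then bound all derivatives locally. So subsequences converge to a solution, and uniqueness gives full convergence. The same compactness gives continuous dependence.

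Step 5. In the setting of 4, normalize $\sup\phi_0=0$. Then $\phi_0$ is bounded in $C^{1,1/2}$. By mollification and a partition of unity we can choose $\phi_\epsilon(0)$ with $\omega_{\phi_\epsilon(0)}\le(\Lambda+1)\omega_0$, and Step 3 gives $\omega_\phi\le C\omega_0$. The functions $\phi_0\pm Ct$ are barriers for small $t$, so $|\phi(t)-\phi_0|\le Ct$. Lemma \ref{comp}, applied to $\phi$ and its time translates, gives $|\dot\phi|\le C$. This is the volume bound.
\end{proof}

\section{Local improvement of flatness}\label{sec-local}

On a coordinate ball let $f$ be a holomorphic function representing $S$, and let $\psi$ be $\phi$ plus a local potential of $\omega_0$. Then
\[\dot\psi=\log\det\psi_{i\bar j}+\lambda\psi-a\log|f|^2+P_0,\]
with $P_0$ pluriharmonic and independent of $t$. Put $ds=e^{-\lambda t}dt$ and $u=e^{-\lambda t}\psi-sP_0-n\lambda\int_0^st\,ds$. Writing $t$ again for $s$, we obtain
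\begin{equation}\label{L}
\dot u=\log\det u_{i\bar j}-a\log|f|^2 .
\end{equation}
Solutions of \eqref{L} are always continuous, and smooth and strictly psh off $\{f=0\}$.

We may add to $u$ a pluriharmonic function of the space variables. We may also change holomorphic coordinates, multiply $f$ by a unit, or rescale $u$ and $t$ by the same constant; \eqref{L} is then restored by adding $t$ times a pluriharmonic function. The comparison principle holds on cylinders, as one sees by adding $\epsilon\log|f|-\epsilon t$ to the subsolution.

We treat two cases together:
\[\text{(I)}\quad k=1,\ f=z,\ a\ge0;\qquad\qquad\text{(II)}\quad k=2,\ a>\tfrac12 .\]
Put $\gamma=1+ka$ and $U=U_\gamma$. Then $(U,z^k)$ solves \eqref{L}, and the equation is invariant under the dilations
\[u_r=r^{-2}u(\rho_r\,\cdot\,,r^2t),\qquad f_r=r^{-k/\gamma}f\circ\rho_r .\]
Fix $0<\alpha_0<\alpha_1$ such that $2+\alpha_1$ is smaller than every number $m/\gamma+l>2$ with $m,l$ nonnegative integers. In particular $\alpha_1<1/\gamma$. In case (II) we also require $2\alpha_0<\min(1/\gamma,1-2/\gamma)$. In case (I) with $\gamma\in[1,5/4]$ we take $\alpha_0=1/3$ and $\alpha_1=3/8$, and \emph{all constants below are then uniform in $\gamma$}.

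Let $\mathcal P$ be the space of holomorphic polynomials of weighted degree at most $2$. Let $\mathcal G$ be the group of automorphisms
\[(z,w)\mapsto(\ell z+z_*,\,Aw+p(z)),\qquad \deg p\le\gamma .\]
Sizes in $\mathcal P$ and $\mathcal G$ are measured by coefficients.

\begin{Def}
A solution $(u,f)$ of \eqref{L} on $Q_1$ is \emph{$\delta$-flat} if $|u-U|\le\delta$. In case (II) we require in addition
\[|f-z^2|\le\delta^2\ \text{ on } B_1,\qquad f(0)=f_z(0)=0,\qquad df(0)\ne0 .\]
\end{Def}

\begin{lem}\label{interior}
Let $u$ be a smooth, strictly psh solution of $\dot u=\log\det u_{i\bar j}$ on a Euclidean parabolic cylinder, with $|u-|y|^2|\le\delta$. If $\delta$ is small, then $\|u-|y|^2\|_{C^m}\le C_m\delta$ on the half cylinder.

Consequently, if $(u,f)$ solves \eqref{L} and $|u-U|+|f-z^k|\le\delta$, then $\|u-U\|_{C^m}\le C\delta$ on any fixed compact subset of the cylinder that avoids $\{z=0\}$ and the parabolic boundary, once $\delta$ is small.
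\end{lem}

\begin{proof}
We use \cite[Corollary 1.2]{YuW}. It concerns a degenerate parabolic equation that is smooth and uniformly parabolic near the jets of a given smooth solution. It states that any solution sufficiently close to the given one in $L^\infty$ is close to it in $C^2$, and bounded in $C^{2,\alpha}$, on the half cylinder. So $u-|y|^2$ solves a uniformly parabolic linear equation with H\"older coefficients, and Schauder estimates apply. For the second statement, use the local coordinate $z^\gamma/\gamma$ and add $at\log|f/z^k|^2$ to $u$.
\end{proof}

\begin{lem}\label{linear}
Let $v$ be smooth on $Q_1\setminus\{z=0\}$, with $|v|\le1$ and
\begin{equation}\label{heat}
\dot v=|z|^{2-2\gamma}v_{z\bar z}+\sum_jv_{w_j\bar w_j}.
\end{equation}
Then $v$ extends to a function with Lipschitz constant $C$ on $Q_{3/4}$. On $Q_r$, for $r\le\frac12$,
\[v=\re P+2\re(\bar w\cdot p(z))+q(w)+\nu\gamma^{-2}|z|^{2\gamma}+(\nu+\tr q)t+O(r^{2+\alpha_1}).\]
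Here $P\in\mathcal P$, $p$ is a polynomial of degree at most $\gamma$ with $p(0)=0$, $q$ is a Hermitian form, and $\nu\in\mathbb R$. All coefficients and the implied constant are bounded by $C$.
\end{lem}

\begin{proof}
In the coordinate $|z|^{\gamma-1}z$, equation \eqref{heat} is uniformly parabolic and in divergence form, with symmetric coefficients independent of $(w,t)$. The axis has zero capacity, so $v$ is a weak solution across it. Energy estimates for difference quotients, together with local boundedness \cite[Chapter III]{LSU}, bound every derivative $v'$ of $v$ in the variables $(w,\bar w,t)$ in the interior. Each $v'$ satisfies
\[v'_{z\bar z}=|z|^{2\gamma-2}g',\qquad g'=\dot v'-\sum_jv'_{w_j\bar w_j},\]
with $g'$ bounded. Hence each $v'$, and each $g'$, is Lipschitz in $z$.

We recall a standard fact. If $\psi$ is bounded on a disc and $|\psi_{z\bar z}|\le|z|^{s-2}$ with $s\ge2$, then $\psi$ is a harmonic polynomial plus $O(|z|^{s-\epsilon})$. For given $\epsilon>0$ the bounds are uniform for bounded $s$. (Lower $s$ slightly to stay away from the integers, and subtract a Taylor polynomial from the logarithmic kernel.)

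Let $\nu=(\dot v-\sum v_{w_j\bar w_j})(0)$. On $\{w=0,\ t=0\}$ we obtain
\begin{align*}
v&=\nu\gamma^{-2}|z|^{2\gamma}+\text{harmonic polynomial}+O(|z|^{2\gamma+1-\epsilon}),\\
v_{\bar w}&=\text{harmonic polynomial}+O(|z|^{2\gamma-\epsilon}).
\end{align*}
There, $\dot v$ and the second $w$-derivatives differ from their values at the origin by $O(|z|)$. Insert these expansions in Taylor's formula in $(w,\bar w,t)$ at $(z,0,0)$. The error is $O(r^{2+(1-\epsilon)/\gamma})$. Monomials of weighted degree greater than $2$ are $O(r^{2+\alpha_1})$, and the remaining terms are those listed.
\end{proof}

For $\eta\ge0$ put $g^\pm=\gamma^{-2}|z|^{2\gamma}\mp\eta|z|^2$. If $\big||f|^{2a}-|z|^{2\gamma-2}\big|\le\eta$, then
\begin{equation}\label{gpm}
g^+_{z\bar z}\le|f|^{2a}\le g^-_{z\bar z}.
\end{equation}
For a $\delta$-flat pair we can take $\eta=0$ in case (I). In case (II) we can take $\eta=C\delta^2$, since $2a>1$.

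\begin{prop}\label{step}
There are $\theta\in(0,1/8)$, $\delta_1>0$ and $C$ with the following property. Let $(u,f)$ be $\delta$-flat, with $\delta\le\delta_1$. Then there are $\Gamma\in\mathcal G$, $P\in\mathcal P$ and constants $c,\kappa$, with
\[|\Gamma-\mathrm{id}|+|P|+|c|+|\kappa-1|\le C\delta,\]
such that the dilation by $\theta$ of $(u\circ\Gamma-\re P-ct,\ \kappa f\circ\Gamma)$ is a $\theta^{\alpha_0}\delta$-flat solution.

In case (I), $\Gamma$ preserves $\{z=0\}$. Moreover, for any prescribed $z_1$ with $|z_1|\le1$, we can arrange that $\Gamma^{-1}(z_1,0)\in\{w=0\}$.
\end{prop}

\begin{proof}
The constants $\theta$ and $C$ will depend only on the constants in Lemma \ref{linear} and on $\gamma,\alpha_0,\alpha_1$, uniformly for $\gamma\in[1,5/4]$ in case (I). It suffices to show that any sequence of $\delta$-flat pairs with $\delta\to0$ has a subsequence for which the conclusion holds. We omit the index, and we may assume that $\gamma$ converges.

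Put $v_\delta=(u-U)/\delta$. By Lemma \ref{interior}, a subsequence converges smoothly off $\{z=0\}$ to a solution $v$ of \eqref{heat} with $|v|\le1$.

Step 1. \emph{The convergence is uniform on $Q_{1/2}$.} Fix $(0,w_0,t_0)\in Q_{1/2}$ and put $m=v(0,w_0,t_0)$. For small $\sigma>0$ let $L=3/\sigma^2$, and choose $\varrho\le\sigma$ with $(n+1)L\varrho^2\le\sigma$. On the cylinder
\[Z=\{|z|\le\varrho,\ |w-w_0|\le\sigma,\ t_0-\sigma^2\le t\le t_0\}\]
consider
\[\Psi^\pm=|w|^2+\big(1\mp(n+1)L\delta\big)g^\pm+\delta m\pm\delta\big(C\sigma+L|w-w_0|^2+L(t_0-t)\big).\]
For small $\delta$ we have
\[(1-(n+1)L\delta)(1+L\delta)^{n-1}\le e^{-L\delta},\qquad (1+(n+1)L\delta)(1-L\delta)^{n-1}\ge e^{L\delta}.\]
By \eqref{gpm}, $\Psi^+$ is therefore a supersolution of \eqref{L} and $\Psi^-$ is a subsolution.

We check that $\Psi^-\le u\le\Psi^+$ on the parabolic boundary of $Z$ when $\delta$ is small. On the faces $|w-w_0|=\sigma$ and $t=t_0-\sigma^2$, this follows from $|v_\delta-m|\le2$ and $L\sigma^2=3$. On the face $|z|=\varrho$, it follows from the uniform convergence $v_\delta\to v$ there and the Lipschitz bound for $v$. The comparison principle gives
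\[|v_\delta(z,w_0,t_0)-m|\le C\sigma+o(1)\qquad\text{for }|z|\le\varrho,\]
uniformly in $(w_0,t_0)$. As $\sigma$ is arbitrary, Step 1 is proved.

Step 2. \emph{The change of coordinates.} Take $p,q,\nu$ from Lemma \ref{linear}. In case (I) replace $p$ by $p-p(z_1)$, which changes only the polynomial $P$ of that lemma. Define
\[\Gamma^{-1}(z,w)=(\ell z,\,Aw+\delta p(z)),\qquad \ell^{2\gamma}=1+\delta\nu,\qquad |Aw|^2=|w|^2+\delta q(w),\]
with $\ell>0$ and $A$ positive Hermitian. Then
\[U\circ\Gamma^{-1}=U+\delta\big(2\re(\bar w\cdot p)+q+\nu\gamma^{-2}|z|^{2\gamma}\big)+O(\delta^2).\]
The pair $(u\circ\Gamma-ct,\ \ell^kf\circ\Gamma)$ solves \eqref{L} if
\[c=\log(\ell^{2\gamma}|\det A|^2)=\delta(\nu+\tr q)+O(\delta^2).\]
Subtract also the pluriharmonic part of the expansion of $\delta v$. By Step 1 and Lemma \ref{linear}, the resulting solution $\hat u$ satisfies
\[|\hat u-U|\le\delta\big(C\theta^{2+\alpha_1}+o(1)\big)\quad\text{on }Q_{2\theta}.\]
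Choose $\theta$ with $C\theta^{\alpha_1}\le\frac12\theta^{\alpha_0}$. This finishes case (I).

Step 3. \emph{The divisor in case (II).} The function $\hat f=\ell^2f\circ\Gamma$ satisfies $|\hat f-z^2|\le2\delta^2$ on $B_{1/2}$, and $\hat f(0)=0$. Put $\tau=|\partial_w\hat f(0)|$. Then $0<\tau\le C\delta^2$, and the chain rule gives $|\hat f_z(0)|\le C\delta\tau$.

For $|w|<1/4$ the equation $\hat f_z=0$ has a holomorphic solution $z=\xi(w)$, with $|\xi|\le C\delta^2$ and $|\xi(0)|\le C\delta\tau$. The function $e(w)=\hat f(\xi(w),w)$ satisfies
\[|e|\le C\delta^2,\qquad |e(0)|\le C\delta^2\tau^2,\qquad |de(0)|\ge\tau/2 .\]
Apply Rouch\'e's theorem on the disc of radius $\delta\tau$ in the direction of the gradient of $e$. It gives a zero $w_*$ with $|w_*|\le\delta\tau$. At $(\xi(w_*),w_*)$ we have $\hat f=\hat f_z=0$ and $|\partial_w\hat f|\ge\tau/4$.

Move the origin to this point, and divide $\hat f$ by the value of $\frac12\hat f_{zz}$ there, which is $1+O(\delta^2)$. These operations change $\hat u-U$ by $O(\delta^2)$. Now $|\hat f-z^2|\le C\delta^2(|z|^3+|w|)$ on $B_{1/4}$, so on $B_1$
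\[|\hat f_\theta-z^2|\le C\delta^2\big(\theta^{1/\gamma}+\theta^{1-2/\gamma}\big)\le(\theta^{\alpha_0}\delta)^2,\]
provided $\theta$ was chosen small enough. This is where $\gamma>2$ is used.
\end{proof}

\begin{thm}\label{eps}
There is $\delta_0>0$ with the following property. Let $(u,f)$ be $\delta_0$-flat. Then there are $G\in\mathcal G$ and $P\in\mathcal P$, with $G$, $G^{-1}$ and $P$ bounded by $C$, such that $\hat u=u(\cdot,0)\circ G-\re P$ satisfies
\begin{gather}
|\hat u-U|\le C\delta_0r^{2+\alpha_0}\quad\text{on }B_r,\ r\le\tfrac14,\label{e1}\\
|\ddb\hat u-\omega_\gamma|_{\omega_\gamma}\le C\delta_0|z|^{\alpha_0\gamma}\le\tfrac12\quad\text{on }B_{1/8}\cap\{|w|\le2|z|^\gamma,\ z\neq0\}\ \text{in case (I)}.\label{e2}
\end{gather}
In case (I), given $x\in B_{1/100}$, we can choose $G$ of the form $(\ell z,Aw+p(z))$ with $\frac12\le\ell\le2$ and $x=G(z_0,w_0)$, where $|w_0|\le|z_0|^\gamma\le1/50$.

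In case (II), the dilations of $\ddb\hat u$ converge to $\omega_\gamma$ smoothly off $\{z=0\}$. Moreover there are points tending to $G(0)\in\{f=0\}$, with $f\ne0$, along which
\begin{equation}\label{e3}
|f|^a\,|df|_{\ddb u(\cdot,0)}\longrightarrow0 .
\end{equation}
\end{thm}

\begin{proof}
Let $(u,f)$ be $\delta$-flat, and apply Proposition \ref{step} repeatedly with $\delta_j=\theta^{j\alpha_0}\delta$. We obtain $\Gamma_j,P_j,c_j,\kappa_j$. Write $\rho=\rho_\theta$ and
\[G_j=\Gamma_0\circ(\rho\Gamma_1\rho^{-1})\circ\cdots\circ(\rho^{j-1}\Gamma_{j-1}\rho^{1-j}).\]
The $j$th solution is the dilation by $\theta^j$ of $u\circ G_j$, up to pluriharmonic terms and a multiple of $t$.

Because of the degree bounds in $\mathcal G$ and $\mathcal P$, neither $\Gamma\mapsto\rho\Gamma\rho^{-1}$ nor $P\mapsto\theta^2P\circ\rho^{-1}$ increases the coefficients of $\Gamma-\mathrm{id}$ or of $P$. Hence $G_j$ converges to some $G\in\mathcal G$, and $\rho^{-j}G_j^{-1}G\rho^j$ is within $C\delta_j$ of the identity. The polynomials and the constants converge in the same way. So for suitable $P,c,\kappa$, the pair $(u\circ G-\re P-ct,\ \kappa f\circ G)$ solves \eqref{L}, and for $r\le\frac12$ its dilation by $r$ is within $C\delta r^{\alpha_0}$ of $(U,z^k)$ on $Q_1$. This gives \eqref{e1}. Lemma \ref{interior} gives \eqref{e2} and the convergence in case (II).

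In case (I), a translation in $w$ changes $U$ by a pluriharmonic function. After such a translation and a dilation by $\frac12$, which we undo at the end, we may assume $x\in\{w=0\}$ and take $\delta=4\delta_0$. At each step let $z_1$ be the current $z$-coordinate of $x$ if its modulus is at most $1$, and let $z_1=0$ otherwise. If $x\in\{z=0\}$, it stays at the origin. If not, $x$ stays on $\{w=0\}$ until the first step at which $1<|z|^\gamma\le2/\theta$. Measured at that scale, all later coordinate changes together move $x$ by at most $C\delta$. Thus $|w_0|\le|z_0|^\gamma$.

In case (II), consider the points $G\rho_r(\frac12,0)$. There $|f|\asymp r^{2/\gamma}$ and $|df|_{\ddb u}\asymp r^{2/\gamma-1}$. Since $2(a+1)=\gamma+1$, the left side of \eqref{e3} is comparable to $r^{1/\gamma}$.
\end{proof}

Thus if the flow is $\delta_0$-flat in case (I), in some chart and at some scale, Theorem \ref{eps} supplies the charts of Definition \ref{strong} near the center. If it is $\delta_0$-flat in case (II), then by \eqref{e3} it is not a weak cone metric at the final time of the cylinder.

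\section{Proofs of the main results in the introduction}

\begin{lem}\label{start}
Let $(u_j,f_j)$ solve \eqref{L} on $B_{R_j}\times(0,1]$, with $u_j$ continuous on the closure, $R_j\to\infty$, and $\gamma\ge1$ bounded. Suppose that
\[\epsilon_j=\sup|u_j(\cdot,0)-U|,\quad L_j=\sup|u_j-u_j(\cdot,0)|,\quad \eta_j=\sup\big||f_j|^{2a}-|z|^{2\gamma-2}\big|\]
satisfy $\epsilon_j+R_j^{-2}L_j+R_j^2\eta_j\to0$. Then $u_j-U\to0$ locally uniformly on $\C^n\times[0,1]$.
\end{lem}

\begin{proof}
Put $e=\gamma^2L_j/R_j^2$, so that $eU\ge L_j$ on $\partial B_{R_j}$. By \eqref{gpm} with $\eta=\eta_j$, the functions
\[(1\pm e)(|w|^2+g^\pm)+nt\log(1\pm e)\pm(\epsilon_j+2\eta_jR_j^2)\]
are a supersolution and a subsolution. They bound $u_j$ on the parabolic boundary, and hence everywhere.
\end{proof}

\begin{prop}\label{short}
Given $\alpha$, $\Lambda$ and $\beta>1$, there is $T_0>0$ such that the flow from any $(\alpha,\beta)$-metric with constant $\Lambda$ is conical on $[0,T_0]$. The time $T_0$ and all constants are uniform for $\beta\le5/4$, and in that range $\alpha_0=1/3$.
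\end{prop}

\begin{proof}
The first two conditions in \eqref{wc} hold by Proposition \ref{exist}(4). Take any sequence of such flows, times $t_j\to0$, and points $x_j$ with $|S(x_j)|\to0$. Use the chart of Definition \ref{strong} in which $x_j=(z_j,w_j)$. Let $u_j$ be the solution of \eqref{L}, with $f=z$, whose initial value is the potential in (ii). By the volume bound and (i), $|\dot u_j|\le C$.

Let $r_j^2\asymp t_j$ be the local time corresponding to $t_j$. By (ii), Lemma \ref{start} applies to the dilations of $u_j$ by $r_j$, with $R_j\to\infty$ slowly. So these dilations converge to $U$. Taking $x_j\in D$, we see that for all $t\le T_0$ the flow is $\delta_0$-flat at a scale comparable to $\sqrt t$ around every point of $D$. Theorem \ref{eps} then gives the charts of Definition \ref{strong}, uniformly for $t\in[\tau,T_0]$.

It remains to prove the third condition in \eqref{wc} uniformly up to $t=0$. For this it suffices to show that, when $x_j\notin D$, the quantity $|z|^a|dz|_{\omega(t_j)}$ at $x_j$ is bounded below along a subsequence. It is invariant under dilations. There are three cases.

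If $|z_j|^\beta/r_j\to0$, the bound follows from Theorem \ref{eps} and \eqref{e2}, with $x=x_j$.

If $|z_j|^\beta/r_j$ has a finite positive limit, it follows from Lemma \ref{interior}.

If $|z_j|^\beta/r_j\to\infty$, use the local coordinates $y=r_j^{-1}((z^\beta-z_j^\beta)/\beta,\ w-w_j)$. In them $r_j^{-2}u_j$ solves \eqref{L} with $a=0$. By (iii), its initial metric converges to the Euclidean metric uniformly on compact sets. After subtracting pluriharmonic functions, the initial potentials therefore converge locally uniformly to $|y|^2$. Lemma \ref{start} with $\gamma=1$, followed by Lemma \ref{interior}, gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Adding $ce^{\lambda t}$ to a solution gives a solution, so we may assume $|\phi(0)|\le L$. Suppose the theorem fails. Then there are $\beta_j\to1$ and solutions $\phi_j$ whose slices at time $\tau$ are not $(1/3,\beta_j)$-metrics with constant $j$. By Proposition \ref{exist}(2), a subsequence of $\phi_j(\tau/4)$ converges uniformly. By Proposition \ref{exist}(1), $\phi_j$ then converges uniformly on $M\times[\tau/2,\tau]$ to a smooth solution with $a=0$.

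Fix $x\in D$. Choose coordinates with $D=\{z=0\}$ in which the limit metric is Euclidean at $(x,\tau)$. Subtract the pluriharmonic Taylor terms of the limit potential and rescale by a small fixed factor. By Taylor's formula the limit solution of \eqref{L} becomes $\delta_0/2$-flat, with $\gamma=1$. Apply the same operations to the $j$th solution. It converges uniformly, and $U_{\beta_j}\to U_1$, so it is $\delta_0$-flat in case (I) for large $j$. Here we use that $\delta_0$ is uniform for $\gamma\in[1,5/4]$.

Cover $D$ by finitely many of the resulting sets $B_{1/100}$. Theorem \ref{eps} gives the charts of Definition \ref{strong}, and hence \eqref{wc}, on a fixed neighborhood of $D$, with constants independent of $j$. Outside this neighborhood the required bounds follow from Proposition \ref{exist}(2). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Take $\beta\le5/4$. By Proposition \ref{short} the flow is conical on $[0,T_0]$. The bound $\omega_{\phi(0)}\le\Lambda\omega_0$ controls $\osc\phi(0)$. So Proposition \ref{exist}(2) gives $\osc\phi(t)\le L$ on $[0,T]$, with $L$ independent of $\beta$. For $t\in[T_0,T]$, apply Theorem \ref{rough} with $\tau=T_0$ to the flow started at time $t-T_0$. This proves the first statement.

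For the second it suffices to bound $\osc\phi(t)$ on $[0,\infty)$, uniformly for $\beta$ near $1$. Under either hypothesis there is a unique K\"ahler-Einstein metric $\omega_{\phi_{KE}}$, and every smooth flow with $a=0$ converges to it \cite{Cao,BM,TZ}. Let $\mathcal K$ be the set of continuous $\omega_0$-psh functions $\varphi$ with $\osc(\varphi-\phi_{KE})\le1$. Let $L_0$ bound the oscillation of the elements of $\mathcal K$ and of the initial potentials under consideration.

We claim that there is $T_1$ such that, for $\beta$ close to $1$, every solution with $\osc\phi(0)\le L_0$ belongs to $\mathcal K$ at some time in $[1,T_1]$. Otherwise there are $\beta_j\to1$ and solutions that avoid $\mathcal K$ on $[1,j]$. As in the previous proof, after normalization a subsequence converges uniformly on compact subintervals of $[1,\infty)$ to a smooth flow with $a=0$. That flow eventually satisfies $\osc(\phi-\phi_{KE})<1/2$, a contradiction.

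So the solution returns to $\mathcal K$ at intervals of length between $1$ and $T_1$. In between, its oscillation is bounded by Proposition \ref{exist}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Put $\gamma=2\beta-1>2$. In both parts we show that the flow is $\delta_0$-flat in case (II). All the conclusions then follow from Theorem \ref{eps}.

\emph{Part 1.} Since $n\ge2$, there are coordinates centered at a point of $D$ in which $D=\{z^2=w_1\}$. Choose a local potential $\psi_0$ of $\omega_0$ with a strict minimum $0$ at the origin. For small $\eta,c>0$, a regularized maximum of $\psi_0$ and $\eta+cU_\gamma$ equals the second function near the origin and the first near the boundary of a coordinate ball. This defines an $\omega_0$-psh function $\phi_*\in C^2(M)$ with $\omega_{\phi_*}=c\,\omega_\gamma$ near the origin.

Let $\phi_0$ be any continuous $\omega_0$-psh function with $\sup|\phi_0-\phi_*|<t_1^2$. By Lemma \ref{init}, this open set contains potentials of $(1/\beta,\beta)$-metrics. Proposition \ref{exist}(3) gives $|\phi(t)-\phi_*|\le Ct_1|\log t_1|$ for $t\le t_1$.

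Pass to \eqref{L} with $f=z^2-w_1$, and normalize so that $u(\cdot,0)=U_\gamma+O(t_1^2)$. Dilate by $r$, where $r^2\asymp t_1$ is the local time corresponding to $t_1$. Then
\[f_r=z^2-r^{1-2/\gamma}w_1,\qquad |u_r(\cdot,0)-U|\le Ct_1,\qquad |u_r-u_r(\cdot,0)|\le C|\log t_1| .\]
As $t_1\to0$, the hypotheses of Lemma \ref{start} hold with $R=|\log t_1|$, because $r^{1-2/\gamma}$ is comparable to a positive power of $t_1$. So for all small $t_1$, and all such $\phi_0$, the pair $(u_r,f_r)$ is $\delta_0$-flat on $B_1\times(0,1]$.

\emph{Part 2.} Choose an integer $m>\max(2\gamma,\gamma+n+1)$ and let
\[M=\{x_0^m=x_1^m+\dots+x_{n+1}^m\}\subset\mathbb P^{n+1}.\]
Forgetting $x_0$ gives an $m$-fold cover $\pi:M\to\mathbb P^n$, branched along the Fermat hypersurface $Y$. Let $Q(x_1,\dots,x_{n+1})$ be a quadratic form whose zero set is transverse to $Y$, and put $S_\tau=x_0^2-\tau Q$. For $\tau\ne0$ the divisor $D_\tau$ of $S_\tau$ is smooth along the base locus $\{x_0=Q=0\}$. By Bertini's theorem it is smooth for all small $\tau\ne0$. We use the same $\omega_0$ and $h$ for all small $\tau$. Here
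\[\lambda=\tfrac12(n+1+\gamma-m)<0 .\]

By Lemma \ref{comp}, the time-one map of the flow is a contraction on the complete metric space of continuous $\omega_0$-psh functions. Its fixed point $\varphi_\tau$ is a stationary solution, and every solution converges uniformly to it. By Proposition \ref{exist}(1), $\varphi_\tau\to\varphi_0$ uniformly as $\tau\to0$.

We identify $\varphi_0$. By \cite{JMR}, there is a K\"ahler-Einstein metric on $\mathbb P^n$ with Einstein constant $\lambda$ and cone angle $2\pi\gamma/m<\pi$ along $Y$. Its local potentials have polyhomogeneous expansions along $Y=\{Z=0\}$, which may be differentiated. As the angle is less than $\pi$, they begin with
\[b_0(w)+b_1(w)|Z|^{2\gamma/m}+O(|Z|^{2\gamma/m+\epsilon}),\]
where $b_0$ and $b_1$ are smooth, $b_0$ is strictly psh, and $b_1>0$. The Ricci current of the pull-back of this metric has divisorial part $2\pi(1-\gamma)[x_0=0]$, which is $-2\pi a$ times the divisor of $S_0$. By uniqueness, the pull-back is $\omega_{\varphi_0}$.

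At a point of $\{x_0=Q=0\}$ choose coordinates with $Z=z^m$ in which $S_\tau$ is represented by $z^2-\tau w_1$. Make a linear change in $w$, rescale $z$, and subtract a pluriharmonic function. Then the potential of $\omega_{\varphi_0}$ is $U_\gamma+o(r^2)$ on $B_r$, and we may take $f=z^2-\tau l(w)$ with $l\ne0$ linear. The corresponding solution of \eqref{L} for $\tau=0$ has $\dot u\to0$ at the origin of space-time. So its dilation by some fixed small $r$ is within $\delta_0/2$ of $U$ on $Q_1$.

Now fix $\tau\ne0$ so small that $|f_r-z^2|\le\delta_0^2$ on $B_1$ and $\varphi_\tau$ is close to $\varphi_0$, and let $D=D_\tau$. Any solution converges uniformly to $\varphi_\tau$. Placing the origin of time at $t$, we see that it is $\delta_0$-flat in this chart and at this scale for all large $t$.
\end{proof}

\end{document}
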